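\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pts}{\mathcal{S}}
\newcommand{\An}{\mathcal{A}n}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Loop}{\Omega^\infty}
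\newcommand{\pSus}{\Sigma^\infty_+}

\title{Unstable arithmetic fracture squares via stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a short proof of Mattis' theorem that a nilpotent sheaf in an $\infty$-topos
    with a locally finite-dimensional cover is glued from its $R$-localization and its
    $p$-completions. The fracture square is verified directly on stalks. For this, one only
    has to know that the base component of the product of the $p$-completions has
    nilpotent stalks.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a set $P$ of primes and put $R \coloneqq \Z[P^{-1}]$. Every subring of $\Q$ is of this form.
A nilpotent anima is determined by its $R$-localization and its $p$-completions in the
following way \cite{BK}, see also \cite{DDK}:

\begin{thm*}[Bousfield--Kan]
    For every pointed nilpotent anima $X$, the square
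    \begin{equation} \label{square} \tag{$*$}
        \begin{tikzcd}
            X \arrow[r] \arrow[d] & \prod_{p \in P} L_p X \arrow[d] \\
            L_R X \arrow[r] & L_R \prod_{p \in P} L_p X
        \end{tikzcd}
    \end{equation}
    given by the units of the localization functors is cartesian.
\end{thm*}

The functor $L_R$ was extended to sheaves by Asok--Fasel--Hopkins \cite{AFH}, and the functor
$L_p$ by Mattis \cite{MatComp}. Thus \eqref{square} makes sense in any $\infty$-topos.
Our purpose is to give a simpler proof of the main theorem of \cite{MatFrac}:

\begin{introthm}[Mattis, see Theorem~\ref{thm:main}] \label{intro:main}
    If an $\infty$-topos $\X$ has a locally finite-dimensional cover
    (Definition~\ref{def:cover}), then \eqref{square} is cartesian for every nilpotent
    $X \in \X_*$. For truncated nilpotent $X$, it suffices that $\X$ has enough points.
\end{introthm}

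The proof in \cite{MatFrac} starts with a fracture square for sheaves of spectra, transfers it to
Eilenberg--MacLane sheaves, carries it up a Postnikov tower, and then passes to the limit.
All four corners have to be controlled at each step. We replace this by a criterion which
involves neither towers nor dimension:

\begin{introthm}[Proposition~\ref{prop:criterion}] \label{intro:criterion}
    Let $X$ be a pointed connected sheaf. If $X$ and $\tau_{\ge 1} \prod_{p \in P} L_p X$ have
    nilpotent stalks at a conservative family of points, then \eqref{square} is cartesian.
\end{introthm}

Neither $L_p$ nor infinite products commute with stalks, so a stalk of \eqref{square} need not be
a classical fracture square. But \emph{every} map of nilpotent anima which is an $\Fp$-homology
isomorphism for all $p \in P$ is pulled back from its $R$-localization. To apply this at a
prime $p$, we view the infinite product as the binary product
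\[ L_p X \times \prod_{q \ne p} L_q X. \]
The second factor is $\Z[1/p]$-local for formal reasons. This is a condition on finite limits, so
it survives on stalks, where nilpotence turns it into $\Fp$-acyclicity.

As a result, we need no stable $R$-localization and no stable fracture square
\cite[Sections 2 and 7]{MatFrac}, no Postnikov-completeness and no exchange of $L_R$ with limits
of towers \cite[Sections 5 and 6]{MatFrac}, and no induction on cartesian squares
\cite[Section 8]{MatFrac}. The only property of $L_R$ on sheaves that we use is that it commutes
with stalks.

We use no result of \cite{AFH,MatComp,MatFrac}, and we do not use the theorem of Bousfield--Kan.
Besides basic algebraic topology and higher topos theory, our input is the list of textbook facts
about nilpotent anima in Proposition~\ref{prop:classical}. None of them concerns completion.

The new point is the reduction in Theorem~\ref{intro:criterion}. To verify its hypothesis in
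Section~\ref{sec:nilpotence} we do use a Postnikov tower, and there we follow Mattis.
Lemma~\ref{lem:step} is a variant of \cite[Proposition 3.19]{MatComp},
Corollary~\ref{cor:finite} is a stalkwise form of \cite[Lemma 4.4]{MatFrac}, and the dimension
estimate in Proposition~\ref{prop:nilpotent} is the one of \cite[Section 6]{MatFrac}.
Closely related nilpotence results appear in \cite[Appendix C]{BEM}. The statement about anima
quoted above is a form of the classical theorem, for which we include a direct proof.
For other approaches to fracture squares, see Ronan \cite{Ronan} for spaces and
Scoccola \cite{Scoccola} for homotopy type theory.

\subsection*{Notation}
Objects of an $\infty$-topos are called sheaves. Our notation is as follows:
\begin{center}
    \begin{tabular}{l|l}
        $\An$, $\Sp$ & the $\infty$-categories of anima and of spectra \\
        $\X_*$, $\Sp(\X)$ & pointed objects and spectrum objects in $\X$ \\
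        $Y_s$ & the stalk $s^* Y$ of $Y$ at a point $s$ \\
        $Y^\circ$ & the base component $\tau_{\ge 1} Y = \fib(Y \to \tau_{\le 0} Y)$ of $Y \in \X_*$ \\
        $E \sslash n$ & the cofiber of multiplication by $n$ on $E \in \Sp(\X)$ \\
        $E^\wedge_p$ & the limit $\lim_r E \sslash p^r$
    \end{tabular}
\end{center}

\section{Localization and Completion on Stalks}
\label{sec:stalks}

Throughout the paper, $\X$ is an $\infty$-topos with a conservative family of points $\Pts$,
and all stalks are taken at points of $\Pts$. In this section, we recall the definitions and
collect their formal consequences.

\begin{defn}
    The functor $L_R \colon \X \to \X$ is the localization at the maps
    $\rho \times U \colon S^n \times U \to S^n \times U$, where $U \in \X$, $n \ge 1$, and
    $\rho$ has degree $p$ for some $p \in P$. Its local objects are called \emph{$R$-local}.

    A map $f$ in $\X$ is a \emph{$p$-equivalence} if $\pSus(f) \sslash p$ is an equivalence.
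    The functor $L_p \colon \X \to \X$ is the localization at the $p$-equivalences.
    Its local objects are called \emph{$p$-complete}.
\end{defn}

Both classes of local objects are closed under limits. The unit $X \to L_p X$ is characterized
as a $p$-equivalence with $p$-complete target.

\begin{defn}
    A pointed sheaf $X$ is \emph{nilpotent} if it is connected and each $\pi_k X$, $k \ge 1$,
    has a finite filtration by $\pi_1 X$-stable normal subgroups such that $\pi_1 X$ acts
    trivially on the successive quotients. For $k = 1$ the action is conjugation.
\end{defn}

\begin{defn}
    We call a map $X \to Y$ \emph{$R$-cartesian} if the induced map
    $X \to L_R X \times_{L_R Y} Y$ is an equivalence.
\end{defn}

Composites of $R$-cartesian maps are $R$-cartesian, by pasting of pullbacks. The main theorem
asserts that $X \to \prod_{p \in P} L_p X$ is $R$-cartesian.

Stalks preserve colimits, finite limits and truncations. Hence they preserve base components,
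homotopy sheaves and nilpotence. Applied levelwise, they give jointly conservative exact functors
$\Sp(\X) \to \Sp$ which commute with $\Loop$ and $\pSus$.

\begin{lem} \label{lem:formal}
    Let $p \ne q$ be primes.
    \begin{enumerate}[label=(\alph*)]
        \item Stalks preserve $R$-local objects and commute with $L_R$. In particular, a map is
            $R$-cartesian if its stalks are.
        \item A map is a $p$-equivalence if and only if its stalks induce isomorphisms on
            $H_*(-; \Fp)$.
        \item The functor $L_p$ preserves connected sheaves. If $Y \in \X_*$ is $p$-complete,
            so is $Y^\circ$.
        \item Every $q$-complete sheaf is $\Z[1/p]$-local.
        \item For pointed sheaves $Y_i$ we have
            $(\prod_i Y_i^\circ)^\circ \simeq (\prod_i Y_i)^\circ$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (a) A sheaf $Z$ is $R$-local if and only if the maps $\rho^* \colon Z^{S^n} \to Z^{S^n}$
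    are equivalences. Since $Z^{S^n}$ is a finite limit, $s^*$ preserves this condition.
    It also preserves $L_R$-equivalences, because it preserves colimits and sends
    $\rho \times U$ to $\rho \times U_s$.

    (b) Being a $p$-equivalence can be checked on stalks. For a map $f \colon X \to Y$ of anima,
    the cofiber of $\pSus(f) \sslash p$ is connective with integral homology $H_*(Y, X; \Fp)$.
    Now apply the Hurewicz theorem.

    (c) By (b) in degree zero, $\tau_{\le 0}$ inverts $p$-equivalences. This gives the first claim
    and shows that $0$-truncated sheaves are $p$-complete. So
    $Y^\circ = Y \times_{\tau_{\le 0} Y} *$ is a limit of $p$-complete sheaves.

    (d) If $\rho$ has degree $p$, then $\rho \times U$ is a $q$-equivalence by (b) and the
    K\"unneth formula.

    (e) Both sides are connected, and the canonical map becomes the identity of
    $\prod_i \Omega Y_i$ after looping.
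\end{proof}

\section{\texorpdfstring{$R$}{R}-Localization of Nilpotent Anima}
\label{sec:anima}

In this section, we work in $\An_*$ and show that a map of nilpotent anima is $R$-cartesian as soon
as it is a $p$-equivalence for all $p \in P$.

On connected anima, $L_R$ is the functor of Casacuberta--Peschke, which agrees with the
classical localization on nilpotent anima \cite{CP}. We may therefore use the following facts,
see \cite[Chapter II]{HMR} and \cite[II.4, II.5 and V.3]{BK}:

\begin{prop} \label{prop:classical}
    Let $F \to Y \to B$ be a fiber sequence of pointed connected anima, with $Y$ nilpotent.
    \begin{enumerate}[label=(\alph*)]
        \item The fiber $F$ is nilpotent.
        \item If $B$ is nilpotent, then $\pi_1 B$ acts nilpotently on each $H_n(F; \Fp)$, and
            $L_R F \to L_R Y \to L_R B$ is a fiber sequence.
    \end{enumerate}
    Moreover:
    \begin{enumerate}[label=(\alph*), start=3]
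        \item A nilpotent anima is $R$-local if and only if its homotopy groups are uniquely
            $p$-divisible for all $p \in P$, if and only if it is $\Fp$-acyclic for all $p \in P$.
    \end{enumerate}
\end{prop}

\begin{rmk} \label{rmk:cover}
    Let $F \to Y \to B$ be any fiber sequence of pointed anima, and let $B'$ be the connected
    covering of $B^\circ$ whose fundamental group is the image of $\pi_1 Y$. Then
    $F^\circ \to Y^\circ \to B'$ is a fiber sequence. In particular, $F^\circ$ is nilpotent if
    $Y^\circ$ is.
\end{rmk}

We start with two sources of $R$-cartesian maps.

\begin{lem} \label{lem:component}
    For every pointed anima $Y$, the inclusion $Y^\circ \to Y$ is $R$-cartesian.
\end{lem}
\begin{proof}
    Since $S^n$ is connected for $n \ge 1$, coproducts of $R$-local anima are $R$-local. So $L_R$
    respects the decomposition $Y = Y^\circ \amalg Y'$, and the preimage of $L_R(Y^\circ)$ in $Y$
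    is $Y^\circ$.
\end{proof}

\begin{lem} \label{lem:local-base}
    Let $F \to Y \to B$ be a fiber sequence of nilpotent anima with $B$ $R$-local. Then $F \to Y$
    is $R$-cartesian, and it is a $p$-equivalence for all $p \in P$.
\end{lem}
\begin{proof}
    By Proposition~\ref{prop:classical}(b) we have $L_R F \simeq * \times_B L_R Y$. Hence
    $L_R F \times_{L_R Y} Y \simeq * \times_B Y \simeq F$.

    Let $p \in P$. The action of $\pi_1 B$ on $H_n(F; \Fp)$ is nilpotent, so there is an $r$ such
    that $g^{p^r} - 1 = (g - 1)^{p^r}$ acts as zero for all $g \in \pi_1 B$. Every element of
    $\pi_1 B$ is a $p^r$-th power, so the action is trivial. As $B$ is $\Fp$-acyclic, the Serre
    spectral sequence gives $H_*(F; \Fp) \cong H_*(Y; \Fp)$.
\end{proof}

\begin{prop} \label{prop:anima}
    Let $f \colon X \to Y$ be a map of pointed nilpotent anima which is a $p$-equivalence for all
    $p \in P$. Then $f$ is $R$-cartesian.
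\end{prop}
\begin{proof}
    Put $G \coloneqq \pi_1 Y$, and let $H \subseteq G$ be the image of $\pi_1 X$.

    Suppose first that $H = G$. Then the fiber $F$ of $f$ is connected and nilpotent.
    We claim that it is $\Fp$-acyclic for $p \in P$. Otherwise, let $n \ge 1$ be minimal with
    $H_n(F; \Fp) \ne 0$. The Serre spectral sequence with $\Fp$-coefficients gives an exact
    sequence
    \[ H_{n+1}(X) \xrightarrow{\cong} H_{n+1}(Y) \to H_n(F)_G \to H_n(X)
       \xrightarrow{\cong} H_n(Y). \]
    So the coinvariants $H_n(F)_G$ vanish, which is impossible for a nonzero nilpotent module.
    Thus $F$ is $R$-local, and $F \simeq L_R F \simeq \fib(L_R f)$ by
    Proposition~\ref{prop:classical}. As $Y$ is connected, this says that $f$ is $R$-cartesian.

    In general, the group $V \coloneqq G / H[G, G] \cong H_1(Y, X; \Z)$ is an $R$-module, because
    $H_*(Y, X; \Fp) = 0$ for all $p \in P$. The map $f$ lifts to the covering
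    $Y_1 \coloneqq \fib(Y \to K(V, 1))$, which is connected and nilpotent. By
    Lemma~\ref{lem:local-base}, the map $Y_1 \to Y$ is $R$-cartesian, and $X \to Y_1$ again
    satisfies our hypothesis. So we may replace $Y$ by $Y_1$, and thereby $G$ by $H[G, G]$.

    Finitely many such replacements lead to the first case. Indeed, put $\gamma_0 \coloneqq G$ and
    $\gamma_{j+1} \coloneqq [G, \gamma_j]$. Since $\gamma_j$ is central modulo $\gamma_{j+1}$, we
    have $[H\gamma_j, H\gamma_j] \subseteq H\gamma_{j+1}$. After $j$ replacements the fundamental
    group therefore lies in $H\gamma_j$, which equals $H$ for large $j$.
\end{proof}

\section{Nilpotence of \texorpdfstring{$p$}{p}-Completions}
\label{sec:nilpotence}

In this section, we verify the hypothesis of Theorem~\ref{intro:criterion}.
We first recall two standard properties of the limit $E^\wedge_p$ for $E \in \Sp(\X)$.
\begin{itemize}
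    \item The sheaf $\Loop E^\wedge_p$ is $p$-complete. Indeed, if $f$ is a $p$-equivalence, then
        $p$ is invertible on the cofiber $D$ of $\pSus f$. Hence the mapping spectrum
        $\operatorname{map}(D, E^\wedge_p) \simeq \lim_r \operatorname{map}(D, E) \sslash p^r$
        vanishes.
    \item Multiplication by $p$ is invertible on the cofiber of $E \to E^\wedge_p$. Indeed, this
        cofiber is $\Sigma \lim (\cdots \xrightarrow{p} E \xrightarrow{p} E)$, and $p^2$ is null on
        $E \sslash p$.
\end{itemize}

\begin{lem} \label{lem:step}
    Let $X' \to X \to K(A, m)$ be a fiber sequence in $\X_*$ with $X$ connected and $m \ge 2$,
    and put $E \coloneqq \Sigma^m HA$. Suppose that $L_p X$ has nilpotent stalks. Then there is a
    fiber sequence $F \to L_p X \to \Loop E^\wedge_p$ such that $L_p X' \simeq F^\circ$ over $L_p X$.
\end{lem}
\begin{proof}
    Put $K \coloneqq K(A, m) = \Loop E$ and
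    $B \coloneqq \Loop \operatorname{cofib}(E \to E^\wedge_p)$.
    The composite $X \to K \to \Loop E^\wedge_p$ extends over $L_p X$. Define $W$ and $F$ by the
    following diagram, in which all squares are cartesian:
    \begin{center}
        \begin{tikzcd}
            X' \arrow[r] \arrow[d] & F \arrow[r] \arrow[d] & {*} \arrow[d] & \\
            X \arrow[r] & W \arrow[r] \arrow[d] & K \arrow[r] \arrow[d] & {*} \arrow[d] \\
            & L_p X \arrow[r] & \Loop E^\wedge_p \arrow[r] & B.
        \end{tikzcd}
    \end{center}
    The sheaf $F$ is $p$-complete, hence so is $F^\circ$. As $X'$ is connected, it maps to
    $F^\circ$, and it remains to show that this map is a $p$-equivalence. We pass to a stalk of the
    diagram. We write $Y$ for the stalk of $L_p X$ and keep the other names.

    Let $I$ be the image of $\pi_1 Y \to \pi_1 B$. It has no $p$-torsion, because $\pi_1 B$ is a
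    $\Z[1/p]$-module. The surjection $H_1(X; \Fp) \cong H_1(Y; \Fp) \to I/pI$ is zero, because
    $X \to B$ is null. So $I$ is uniquely $p$-divisible. The covering $B'$ of the infinite loop space
    $B^\circ$ with fundamental group $I$ is therefore nilpotent and $\Z[1/p]$-local.
    Apply Lemma~\ref{lem:local-base}, for the ring $\Z[1/p]$, to the fiber sequence
    $W^\circ \to Y \to B'$ of Remark~\ref{rmk:cover}. It shows that $W^\circ \to Y$ is a
    $p$-equivalence. Hence so is $X \to W^\circ$.

    As $K$ is simply connected, the fiber of $W^\circ \to K$ is connected, so it is $F^\circ$.
    Thus $X' \to X$ and $F^\circ \to W^\circ$ are both pulled back from $* \to K$. Their Serre
    spectral sequences have constant coefficients $H_*(\Omega K; \Fp)$, so $X \to W^\circ$ induces
    an isomorphism of $E^2$-pages. Therefore $X' \to F^\circ$ is a $p$-equivalence.
\end{proof}

For the rest of this section, let $X \in \X_*$ be nilpotent. We fix a \emph{principal refinement}
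of its Postnikov tower. By this we mean a tower $X \to \cdots \to X_1 \to X_0 = *$ of pointed
connected sheaves, together with fiber sequences
\[ X_{n+1} \to X_n \to K(A_n, m_n), \]
such that $m_n \ge 2$, $m_n \to \infty$, and for each $k$ the map $\pi_k X \to \pi_k X_n$ is an
isomorphism for large $n$. The standard construction is recalled in Lemma~\ref{lem:refinement}.
We put $E_n \coloneqq \Sigma^{m_n} HA_n$.

\begin{cor} \label{cor:finite}
    For every $n$ and every set of primes $Q$, the sheaf $(\prod_{p \in Q} L_p X_n)^\circ$ has
    nilpotent stalks. In particular, Lemma~\ref{lem:step} applies at every stage of the tower.
\end{cor}
\begin{proof}
    We use induction on $n$, starting from $X_0 = *$. The claim for $n$ and $Q = \{p\}$ says that
    the connected sheaf $L_p X_n$ has nilpotent stalks. So Lemma~\ref{lem:step} applies, and
    together with Lemma~\ref{lem:formal}(e) it gives
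    \[ \Big(\prod_{p \in Q} L_p X_{n+1}\Big)^\circ \simeq
       \fib\Big(\prod_{p \in Q} L_p X_n \to \prod_{p \in Q} \Loop (E_n)^\wedge_p\Big)^\circ. \]
    The stalks of this sheaf are nilpotent by Remark~\ref{rmk:cover}.
\end{proof}

The passage from the $X_n$ to $X$ is the only step that needs the following hypothesis,
which is \cite[Definition 5.1]{MatFrac}.

\begin{defn} \label{def:cover}
    A \emph{locally finite-dimensional cover} of $\X$ is a family of geometric morphisms, with
    inverse images $f_i^* \colon \X \to \U_i$, subject to three conditions. Each $\U_i$ has enough
    points and is locally of homotopy dimension $\le d_i$ for some $d_i$. Each $f_i^*$ has a left
    adjoint. The points $t^* f_i^*$ of $\X$, where $t$ runs over the points of the $\U_i$, form a
    conservative family.

    When such a cover is given, we take $\Pts$ to be this family.
\end{defn}

\begin{prop} \label{prop:nilpotent}
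    Suppose that $\X$ has a locally finite-dimensional cover, or that $X$ is truncated. Then
    $(\prod_{p \in P} L_p X)^\circ$ has nilpotent stalks.
\end{prop}
\begin{proof}
    If $X$ is truncated, we can arrange $X = X_n$ for some $n$ by Lemma~\ref{lem:refinement}, and
    Corollary~\ref{cor:finite} applies. So assume that a cover is given, and put
    $Z_p \coloneqq \lim_n L_p X_n$. We claim that for every $s \in \Pts$, every $k \ge 1$ and every
    set of primes $Q$,
    \begin{equation} \label{eq:stable}
        \pi_k \Big(\prod_{p \in Q} Z_p\Big)_s \xrightarrow{\ \cong\ }
        \pi_k \Big(\prod_{p \in Q} L_p X_n\Big)_s \qquad \text{for all large } n.
    \end{equation}

    Write $s^* = t^* f^*$, where $f^* \colon \X \to \U$ belongs to the cover and $\U$ is generated
    under colimits by objects $U$ of homotopy dimension $\le d$. For such a $U$, put
    $\Gamma \coloneqq \Map_{\U}(U, f^*(-))$. This functor preserves limits, and so does its
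    levelwise extension to spectrum objects. The group
    $\pi_j \Gamma E_n \cong H^{m_n - j}(U; f^* A_n)$ vanishes for $m_n - j > d$, since cohomological
    dimension is bounded by homotopy dimension \cite[Corollary 7.2.2.30]{HTT}. By the Milnor sequence,
    $\pi_j \Gamma ((E_n)^\wedge_p) = 0$ for $j < m_n - d - 1$.

    The functor $\Gamma$ commutes with loops, so passing to the base component of a sheaf does not
    change $\pi_j \Gamma$ for $j \ge 1$. For these $j$, Lemma~\ref{lem:step} thus gives exact sequences
    \[ \pi_{j+1} \Gamma ((E_n)^\wedge_p) \to \pi_j \Gamma L_p X_{n+1} \to \pi_j \Gamma L_p X_n
       \to \pi_j \Gamma ((E_n)^\wedge_p). \]
    Choose $N$ with $m_n > k + d + 3$ for all $n \ge N$. This choice is independent of $p$ and $U$.
    For $j = k, k+1$, the tower $(\pi_j \Gamma L_p X_n)_{n \ge N}$ is then constant. The Milnor
    sequence gives $\pi_k \Gamma Z_p \cong \pi_k \Gamma L_p X_n$ for $n \ge N$, and hence
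    \[ \pi_k \Gamma \prod_{p \in Q} Z_p \cong \pi_k \Gamma \prod_{p \in Q} L_p X_n. \]
    Homotopy sheaves in $\U$ are obtained by sheafifying the homotopy groups of sections, and every
    object of $\U$ is covered by generators $U$. So we get an isomorphism on $\pi_k f^*(-)$, and
    applying $t^*$ proves \eqref{eq:stable}.

    We first use \eqref{eq:stable} with $Q = \{p\}$. Consider the square of connected anima
    \begin{center}
        \begin{tikzcd}
            X_s \arrow[r] \arrow[d] & (Z_p^\circ)_s \arrow[d] \\
            (X_n)_s \arrow[r] & (L_p X_n)_s.
        \end{tikzcd}
    \end{center}
    The bottom map is a $p$-equivalence. In any given finite range of degrees, the vertical maps are
    isomorphisms on homotopy groups for large $n$, and hence the same is true for homology.
    So the top map is a $p$-equivalence. As $Z_p^\circ$ is $p$-complete, we get
    $L_p X \simeq Z_p^\circ$. Thus
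    $(\prod_{p \in P} L_p X)^\circ \simeq (\prod_{p \in P} Z_p)^\circ$ by Lemma~\ref{lem:formal}(e).

    Now use \eqref{eq:stable} with $Q = P$. For each $k$, it identifies the action of $\pi_1$ on
    $\pi_k$ of $(\prod_{p \in P} Z_p)_s$ with the one for $(\prod_{p \in P} L_p X_n)_s$, where $n$ is
    large. This action is nilpotent by Corollary~\ref{cor:finite}.
\end{proof}

\section{Unstable Arithmetic Fracture Squares}
\label{sec:fracture}

We now prove the criterion from the introduction and deduce the main theorem.

\begin{prop} \label{prop:criterion}
    Let $X \in \X_*$ be connected, and put $Y \coloneqq \prod_{p \in P} L_p X$. If $X$ and $Y^\circ$
    have nilpotent stalks, then $X \to Y$ is $R$-cartesian.
\end{prop}
\begin{proof}
    Let $s \in \Pts$. By Lemmas~\ref{lem:formal}(a) and~\ref{lem:component}, it suffices to show that
    $X_s \to Y_s^\circ$ is $R$-cartesian. By Proposition~\ref{prop:anima}, it suffices to show that
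    this map is a $p$-equivalence for each $p \in P$.

    Write $Y = L_p X \times T$ with $T \coloneqq \prod_{q \in P \setminus \{p\}} L_q X$.
    Since $L_p X$ is connected,
    \[ Y_s^\circ \simeq (L_p X)_s \times T_s^\circ. \]
    By Lemma~\ref{lem:formal}(d), $T$ is a product of $\Z[1/p]$-local sheaves. So $T$ is
    $\Z[1/p]$-local, and hence so are its stalk $T_s$ and the component $T_s^\circ$. Moreover,
    $T_s^\circ$ is nilpotent, being a factor of $Y_s^\circ$. It is therefore $\Fp$-acyclic by
    Proposition~\ref{prop:classical}(c). Thus the projection $Y_s^\circ \to (L_p X)_s$ is a
    $p$-equivalence. Its composite with $X_s \to Y_s^\circ$ is the stalk of $X \to L_p X$, which is
    also a $p$-equivalence. Hence $X_s \to Y_s^\circ$ is a $p$-equivalence.
\end{proof}

\begin{thm} \label{thm:main}
    Let $X$ be a nilpotent pointed sheaf in an $\infty$-topos $\X$. Assume that $\X$ has a locally
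    finite-dimensional cover, or that $\X$ has enough points and $X$ is truncated. Then the following
    canonical square is a pullback:
    \begin{center}
        \begin{tikzcd}
            X \arrow[r] \arrow[d] & \prod_{p \in P} L_p X \arrow[d] \\
            L_R X \arrow[r] & L_R \prod_{p \in P} L_p X.
        \end{tikzcd}
    \end{center}
\end{thm}
\begin{proof}
    Combine Propositions~\ref{prop:nilpotent} and~\ref{prop:criterion}.
\end{proof}

\begin{rmk}
    The statement in \cite[Theorem 8.7]{MatFrac} includes the square with $\tau_{\ge 1}$ applied to
    the right column. It is cartesian as well: $(-)^\circ$ takes subobjects, so its pullback is a
    subobject of the original pullback $X$, and the identity of $X$ factors through it.

    Also, by Proposition~\ref{prop:anima} on stalks, a map of nilpotent sheaves which is a
    $p$-equivalence for all $p \in P$ is a base change of its $R$-localization. It is therefore an
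    equivalence if $L_R$ inverts it. This gives \cite[Theorem 2]{MatFrac} in every $\infty$-topos
    with enough points.
\end{rmk}

\appendix

\section{Principal Refinements}

The following standard fact is also an input of \cite{MatFrac}, where it is quoted from
\cite[Lemma A.15]{MatComp}. With enough points, the classical construction applies unchanged.

\begin{lem} \label{lem:refinement}
    Every nilpotent $X \in \X_*$ has a principal refinement $(X_n)_n$ in the sense of
    Section~\ref{sec:nilpotence}. If $X$ is truncated, it can be chosen with $X \simeq X_n$ for
    large $n$.
\end{lem}
\begin{proof}
    Start with $X_0 \coloneqq *$ and $m \coloneqq 2$. Suppose that $X \to X_n$ has been constructed,
    and that on all stalks $\pi_i(X_n, X)$ is trivial for $i < m$. Then the cofiber $X_n / X$ is
    $m$-connective, so $\tau_{\le m}(X_n / X) \simeq K(A_n, m)$ for a sheaf of abelian groups $A_n$
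    \cite[Proposition 7.2.2.12]{HTT}. Put $m_n \coloneqq m$ and
    $X_{n+1} \coloneqq \fib(X_n \to K(A_n, m))$. This sheaf is connected, and $X \to X_n$ lifts to it.

    On a stalk, the map $\pi_m(X_n, X) \to \pi_m(X_n, X_{n+1}) \cong A_n$ is the relative Hurewicz
    map. It is surjective, and its kernel is normally generated by the elements $(g \cdot a) a^{-1}$
    with $g \in \pi_1 X$ and $a \in \pi_m(X_n, X)$. By the exact sequence of the triple, passing from
    $X_n$ to $X_{n+1}$ replaces $\pi_m(X_n, X)$ by this kernel and leaves the other relative homotopy
    groups unchanged.

    Now $\pi_m(X_0, X) \cong \pi_{m-1} X$ has a filtration with trivial action on the quotients, of
    some length $c \ge 1$ which is independent of the stalk. After $c$ steps in degree $m$, the
    relative group in that degree is thus trivial, and we continue with $m + 1$. This gives the
    required tower. If $X$ is truncated, then all relative homotopy groups vanish after finitely many
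    steps, so $X \to X_n$ is an equivalence on stalks.
\end{proof}

\end{document}
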